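\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\XX}{\mathscr X}
\newcommand{\nd}{n_{\mathcal D}}
\newcommand{\met}{\mathsf g}
\newcommand{\jac}{\mathsf j}
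\newcommand{\sy}{\mathfrak s}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\wt}{\widetilde}

\title{Incompressible Lagrangian stochastic models\\ with specular boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the well-posedness of a conditional McKean Lagrangian model with specular reflection under the incompressibility constraint: an unknown mean pressure has to keep the position of the particle uniformly distributed. The confinement domain is any smooth bounded domain of $\er^d$, $d\ge2$. Existence and uniqueness hold locally in time for data of arbitrary size, of class $\Cc^{1,\alpha}$ in position, under a Penrose condition which all log-concave velocity laws satisfy. For a linear relaxation drift, the solution is global near the Maxwellian. Generic Penrose unstable data have no solution in the same class. The pressure force loses one derivative, and a curved wall prevents us from differentiating the equation. We use the noise to show that velocity averages gain a full derivative over the force, in a space of forces that contains jump discontinuities.
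\end{abstract}

\section{Introduction}

Let $\Dd$ be a bounded domain of $\er^d$, with outward unit normal $\nd$. We look for a process $((X_t,U_t);\,0\le t\le T)$ in $\overline\Dd\times\er^d$ and a deterministic function $P(t,x)$ such that
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
&X_t=X_0+\int_0^tU_s\,ds,\\
&U_t=U_0+\int_0^t\big(-\nabla P(s,X_s)+\EE[b(U_s)|X_s]-\beta U_s\big)\,ds+\sigma W_t+K_t,\\
&K_t=-2\sum_{0<s\le t}(U_{s^-}\cdot\nd(X_s))\,\nd(X_s)\,\mathbf 1_{\{X_s\in\partial\Dd\}},\\
&X_t\mbox{ is uniformly distributed on }\Dd\mbox{ for all }t\in[0,T],
\end{aligned}\right.
\end{equation}
where $W$ is a standard Brownian motion. The pair $(X,U)$ is the position and velocity of a fluid particle, and $K$ reflects the velocity at the wall. The last line says that the fluid has constant mass density. The mean pressure $P$ is the unknown that enforces it.

Write the law of $(X_t,U_t)$ as $|\Dd|^{-1}\rho(t,x,u)\,dx\,du$. The constraint then reads $\int\rho\,du=1$. The reflection corresponds to the specular boundary condition
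\begin{equation}\label{eq:specular}
\rho(t,x,u)=\rho\big(t,x,u-2(u\cdot\nd(x))\nd(x)\big),\qquad x\in\partial\Dd.
\end{equation}
Together they give the two conditions expected of the mean velocity:
\begin{equation}\label{eq:mean}
\dv\EE[U_t|X_t=x]=0\ \mbox{ in }\Dd,\qquad \EE[U_t|X_t=x]\cdot\nd(x)=0\ \mbox{ on }\partial\Dd.
\end{equation}

Systems of this type underlie Pope's probability density function method for turbulent flows \cite{Pope} and the downscaling method of Bernardin {\it et al.} \cite{BBCJR}. They have three singular features: the conditional expectation, the wall and the constraint. Bossy, Jabir and Talay \cite{BJT} treated the first. Bossy and Jabir added the wall, for a half-space in \cite{BJ11} and for a smooth bounded domain in \cite{BJ15}. The latter paper, which is our starting point, solves \eqref{eq:model} for bounded $b$ and $\beta=0$ when the pressure and the constraint are removed. The constraint was studied by Bossy, Fontbona, Jabin and Jabir \cite{BFJJ}, who constructed local solutions on the one-dimensional torus for analytic data. We know of no earlier well-posedness result for the constrained stochastic model with non-analytic data, or with a wall.

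The first difficulty appears in the Poisson equation that follows from the constraint:
\[
\triangle P=\dv\int b(u)\rho\,du-\sum_{i,j}\partial_{x_i}\partial_{x_j}\int u_iu_j\,\rho\,du.
\]
The force $\nabla P$ is one derivative rougher than the moments of $\rho$. When $\sigma$, $\beta$ and $b$ vanish, the equation for $\rho$ is Brenier's kinetic Euler equation \cite{Brenier}. It is ill-posed in Sobolev spaces near unstable velocity profiles (Han-Kwan and Nguyen \cite{HKN}, Baradat \cite{Baradat}). For the Vlasov--Benney equation, which has the same loss, Han-Kwan and Rousset \cite{HKR} proved well-posedness on the torus, in Sobolev spaces of high order, under a stability condition going back to Penrose \cite{Penrose}. We borrow two ideas from \cite{HKR}. The response of a velocity average to a force gains one derivative, and the Penrose condition is the ellipticity of the resulting space-time operator.

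The second difficulty is that this approach differentiates the equation many times, which a curved wall does not allow. The mirror extension across the wall (see Nier \cite{Nier}, Guo {\it et al.} \cite{GHJO}, Dong {\it et al.} \cite{DGY}) turns the curvature into a discontinuous drift. The extension of $\nabla P$ jumps as well, since $\partial_nP$ balances the centrifugal force. Even for the linear equation with smooth data, solutions have only finite smoothness at the wall (Ros-Oton and Weidner \cite{RW}).

We therefore have to gain a full derivative with discontinuous coefficients, whereas hypoellipticity gives only two thirds of a derivative. We work in a space $\XX$ of Besov--Morrey type (compare \cite{KY}). The part of a force at frequency $k$ may be large at some points, but it must be small in mean square on every ball of radius $k^{-9/10}$. A jump across a hypersurface has this property. This radius is much shorter than the distance $k^{-2/3}$ that a particle travels before the noise erases the frequency $k$, so that most particles feel only the small average.

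\subsection{Main results}

We fix $\alpha\in(0,\frac1{100}]$ and a finite exponent $p\ge p_0(d,\alpha)$. The number $p_0$ and the space $\XX=\XX_{\alpha,p}$ are defined in Subsection \ref{sec:notation}. For vector fields on $\Dd$,
\[
\Cc^{\alpha}(\overline\Dd)\subset\XX\subset L^p(\Dd).
\]
Let $\Ss$ be the Fr\'echet space of Schwartz functions of $u$ with values in $\Cc^{1,\alpha}(\overline\Dd)$. Let $\Ii$ be the closed subset of those $\rho_0\ge0$ that satisfy \eqref{eq:specular}, $\int\rho_0\,du=1$ and $\dv\int u\rho_0\,du=0$. For $x\in\overline\Dd$, $\re\zeta\ge0$ and $\omega\in\mathbb S^{d-1}$, set
\begin{equation}\label{eq:penrose}
\Pp(x,\zeta,\omega)=\int_0^\infty\tau e^{-\zeta\tau}\int_{\er^d}e^{-i\tau\omega\cdot u}\rho_0(x,u)\,du\,d\tau.
\end{equation}
For $\re\zeta>0$ this equals $\int(\zeta+i\omega\cdot u)^{-2}\rho_0(x,u)\,du$. We denote by $(H)$ the following three hypotheses.
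\begin{description}
\item[$(H_{\rm Langevin})$] $\Dd\subset\er^d$, $d\ge2$, is bounded and connected with a $\Cc^\infty$ boundary, $\sigma>0$, $\beta\ge0$, and $b:\er^d\to\er^d$ is a Borel function with at most linear growth.
\item[$(H_0)$] The initial density $\rho_0$ belongs to $\Ii$.
\item[$(H_{\rm Penrose})$] $\Pp(x,\zeta,\omega)\ne0$ for all $x\in\overline\Dd$, $\re\zeta\ge0$ and $\omega\in\mathbb S^{d-1}$.
\end{description}

\begin{definition}\label{def:solution}
A solution on $[0,T]$ consists of a function $P$ with $\nabla P\in L^\infty(0,T;\XX)$ and a weak solution $(X,U,W)$ of \eqref{eq:model} with initial density $\rho_0$. We require that $X$ hits $\partial\Dd$ a.s.\ finitely many times, and that $(t,x)\mapsto\EE[b(U_t)|X_t=x]$ is bounded.
\end{definition}

\begin{theorem}\label{thm:main}
Assume $(H)$. For some $T>0$, \eqref{eq:model} has a solution on $[0,T]$, and both $\nabla P$ and the law of $(X,U)$ are unique. The density $\rho$ is H\"older continuous on $[0,T]\times\overline\Dd\times\er^d$ and satisfies \eqref{eq:specular} and \eqref{eq:mean}.
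\end{theorem}

No smallness, no convexity of $\Dd$, and no compatibility condition at the wall other than \eqref{eq:specular} is needed. The following criterion is proved in the Appendix.

\begin{proposition}\label{prop:logconcave}
$(H_{\rm Penrose})$ is an open condition in $\Ii$. It holds if $\rho_0(x,\cdot)$ is log-concave for every $x$.
\end{proposition}

For instance, $\rho_0(x,\cdot)$ may be Gaussian, with any smooth divergence-free mean tangent to the wall, and any smooth positive definite covariance that has $\nd$ as an eigenvector on the wall.

Our second result concerns the relaxation drifts of \cite{BFJJ}. For $\beta>0$, let $\Mm(u)$ be the centered Gaussian density with covariance $\frac{\sigma^2}{2\beta}I$.

\begin{theorem}\label{thm:global}
Assume $(H_{\rm Langevin})$ with $\beta>0$ and $b(u)=\kappa\beta u$, $0\le\kappa\le1$. For $\rho_0$ in a neighborhood of $\Mm$ in $\Ii$, the conclusion of Theorem \ref{thm:main} holds for every $T$. Moreover $\Ent(t)=\int\rho(t)\log(\rho(t)/\Mm)\,dx\,du$ satisfies $\Ent(t)\le e^{-2\beta(1-\kappa)t}\Ent(0)$.
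\end{theorem}

Finally, the noise does not remove the need for a stability condition. Call $\rho_0$ \emph{unstable} if $\Pp$ has a zero with $\re\zeta>0$.

\begin{theorem}\label{thm:unstable}
Assume $(H_{\rm Langevin})$. The unstable data form a nonempty open subset of $\Ii$. For all of them outside a meagre set, there is no solution in the sense of Definition \ref{def:solution} on any time interval.
\end{theorem}

The proofs apply equally to the flat torus, where there is no wall to unfold. We do not treat diffusion coefficients that depend on the law, nor the marginal case where $\Pp$ vanishes only for $\re\zeta=0$.

In Section \ref{sec:linear} we construct the confined Langevin process with a given force in $L^p$ and estimate its density. In Section \ref{sec:averages} we prove the gain of one derivative for velocity averages. In Section \ref{sec:pressure} we write the constraint as an equation for the pressure and invert its linear part. The three theorems are proved in Section \ref{sec:wp}.

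\subsection{Notation}\label{sec:notation}

In local coordinates the velocity is denoted by $v$, and $\jv=(1+|v|^2)^{1/2}$. The Fourier variables of $(x,v)$ are $(\xi,\nu)$. The letters $k,l$ denote dyadic integers. Fix a smooth function $\varpi$ on $\er^d$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Set
\[
J_k=\varpi(D_x/k),\quad M_k=\varpi(D_v/k^{1/3}),\quad Q_k=J_kM_k,\quad
\Delta_k=J_k-J_{k/2},\quad \Pi_k=Q_k-Q_{k/2},
\]
except that $\Delta_1=J_1$ and $\Pi_1=Q_1$. For $k\ge2$, the operator $\wt\Delta_k=J_{2k}-J_{k/4}$ satisfies $\wt\Delta_k\Delta_k=\Delta_k$.

For a function $H(x)$, and with $\varepsilon=\alpha/p$, we define
\[
|H|_r=\sup_x\Big(r^{-d}\int_{B(x,r)}|H|^2\Big)^{1/2},\qquad
\|H\|_{(k)}=k^{-\varepsilon}\|H\|_\infty+k^\alpha|H|_{k^{-9/10}},\qquad
\|H\|_\XX=\sup_k\|\Delta_kH\|_{(k)}.
\]
The norm $\|\cdot\|_{(k)}$ is translation invariant and increases with $|H|$. We have $|H|_{r'}\lesssim|H|_r$ for $r'\gtrsim r$, so $\|\cdot\|_{(k)}$ and $\|\cdot\|_{(l)}$ are equivalent when $k$ and $l$ are comparable. A field on $\Dd$ belongs to $\XX$ if its mirror extension (Subsection \ref{sec:double}) does so in local coordinates. On $\er^d$, $L^p$ stands for the uniformly local space.

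\emph{Every norm of a time-dependent function includes the essential supremum in time.} For $h(t,x,v)$ we write
\[
\|h\|_{\infty,m}=\|\jv^mh\|_{L^\infty_{x,v}},\qquad
\|h\|_{1,m}=\|\jv^mh\|_{L^1_{x,v}},\qquad
\|h\|_{p,m}=\big\|\sup_v\jv^m|h|\big\|_{L^p_x},
\]
and $\|h\|_{\Cc,m}$ is the norm of $\jv^mh$ in $\Cc^{1/3}_{t,x,v}$. We use the parameters
\begin{gather*}
\eta=\alpha/1000,\qquad \tau_k=k^{-2/3+\eta},\qquad m^*=m+4d(m+4),\\
m_1=2d+8,\qquad m_2=m_1+4,\qquad m_3=m_2^*+d+5,\qquad p_0=\max(m_3^*+d+1,\ d/\eta).
\end{gather*}
Thus $\varepsilon\le\eta$, and convolution with a rapidly decreasing kernel $k^dK(k\,\cdot)$ maps $L^p$ to $L^\infty$ with norm $O(k^\eta)$.

The letter $c$ denotes a small positive constant that may change from line to line. Constants may depend on $\Dd,\sigma,\beta,b,\alpha,p$, on the cut-off functions and on finitely many seminorms of $\rho_0$. From Subsection \ref{sec:inversion} on they also depend on $\inf|(1+\zeta)^2\Pp|$. They do not depend on the horizon $T$.

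\section{Preliminaries: the confined Langevin process with a given force}\label{sec:linear}

In this section we assume $(H_{\rm Langevin})$ and $(H_0)$. We replace $-\nabla P+\EE[b(U)|X]$ in \eqref{eq:model} by a given field $F(t,x)$, and we drop the constraint.

\subsection{Unfolding the wall}\label{sec:double}

Let $N$ be obtained by gluing two copies of $\overline\Dd$ along $\partial\Dd$. Near the seam we use the coordinates $(y,r)\in\partial\Dd\times(-r_0,r_0)$. The sign of $r$ indicates the copy, and the folding map $\pi:N\to\overline\Dd$ is $\pi(y,r)=y-|r|\nd(y)$. This makes $N$ a smooth, closed, connected manifold. The word ``piecewise'' will mean ``on each copy, up to the seam''.

Let $\met$ be the pull-back of the Euclidean metric by $\pi$. Near the seam it is $dr^2$ plus a metric on $\partial\Dd$ that depends smoothly on $|r|$. Hence $\met$ is Lipschitz, and its Christoffel symbols $\Gamma$ are piecewise smooth. On the seam, the two one-sided differentials of $\pi$ differ by the specular reflection. By $(H_0)$, the function
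\[
f_0(x,v)=\rho_0(\pi(x),d\pi(x)v)
\]
is therefore continuous on $TN$. It is a Schwartz function of $v$ with values in the Lipschitz, piecewise $\Cc^{1,\alpha}$ functions of $x$. Functions and vector fields on $\Dd$ are lifted to $N$ in the same way. The lifts are the objects invariant under the exchange of the two copies.

A \emph{chart} is an open ball whose closure lies in a coordinate patch of $N$. Lipschitz coefficients are extended from the ball to $\er^d$ by radial projection. A \emph{cut-off} $\chi$ is a smooth function compactly supported in a chart, and $\wt\chi$ denotes another one, equal to $1$ near the support of $\chi$. We fix a finite partition of unity $(\chi_i)$ by cut-offs, and use it to define norms on $N$.

Let $F(t,x)$ be a vector field on $N$, not necessarily a lift. For densities with respect to the Liouville measure $\det\met\,dx\,dv$, the Fokker--Planck operator of the Langevin process on $TN$ is
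\[
\Ll_Fh=\Kk h+G\cdot\nabla_vh-d\beta h,\qquad \Kk=\partial_t+v\cdot\nabla_x-a(x):\nabla_v^2,
\]
where $a=\frac{\sigma^2}2\met^{-1}$ and $G=F-\beta v-\Gamma(v,v)$. If $\Ll_Fh=s$ and $\chi$ is a cut-off, then on $\er^{2d}$
\begin{equation}\label{eq:local}
\Kk(\chi h)=-\wt\chi\,G\cdot\nabla_v(\chi h)+(d\beta\chi+v\cdot\nabla\chi)h+\chi s.
\end{equation}
We apply this to solutions with zero initial value, which we extend by $0$ for $t<0$, together with forces and sources.

\subsection{H\"older estimates}

Given $x_0$, let $S_\tau$ be the semigroup of $\Kk$ with $a$ frozen at $x_0$:
\begin{equation}\label{eq:semigroup}
\begin{aligned}
S_\tau h(x,v)&=\EE\,h(x-\tau v+I_\tau,v+Z_\tau),\\
\widehat{S_\tau h}(\xi,\nu)&=\exp\Big(-\int_0^\tau a(x_0):(\nu+r\xi)^{\otimes2}\,dr\Big)\,\hat h(\xi,\nu+\tau\xi).
\end{aligned}
\end{equation}
Here $Z$ is a Brownian motion with covariance $2a(x_0)$, and $I_\tau=-\int_0^\tau Z_r\,dr$. Let $\overline S_\tau$ be the semigroup for a fixed scalar matrix larger than all the $a(x_0)$. Its Gaussian density dominates that of $(I_\tau,Z_\tau)$, up to a constant independent of $x_0$ and $\tau$.

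Let $k^+$ be the smallest dyadic number above $10^3k^{1+3\eta}$, and $k^-$ the largest one below $10^{-3}k^{1-\eta}$. We write $|\Pi_k|$ for the convolution with the modulus of the kernel of $\Pi_k$. A \emph{$k$-average at $x_0$} is a linear form
\[
\ell(h)=\int\varphi(v)\,(\Delta_kh)(x_0-\tau'v,v)\,dv,
\]
where $0\le\tau'\le3\tau_k$, $|\varphi|\le\jv^4$, and $\hat\varphi$ is supported in $\{|\nu|\le k^{1/5}\}$. For $k\ge2$, \eqref{eq:semigroup} shows that $\ell(S_\tau h)$ involves only the frequencies of $h$ with
\begin{equation}\label{eq:shell}
\tfrac12(\tau+\tau')k-k^{1/5}\le|\nu|\le2(\tau+\tau')k+k^{1/5}.
\end{equation}

\begin{lemma}\label{lem:duhamel}
Let $\Kk h=s$ on $(-\infty,T)\times\er^{2d}$, with $\|h\|_{\infty,m}<\infty$, and set
\[
e_k=\tau_k^2\|\nabla_v^2M_{k^+}h\|_{\infty,m}+k^{-2}\|h\|_{\infty,m}.
\]
For large $k$ we have, pointwise,
\begin{equation}\label{eq:pointwise}
|\Pi_kh(t)|\lesssim\int_0^{\tau_k}|\Pi_k|\,\overline S_\tau\big|(Q_{k^+}-Q_{k^-})s(t-\tau)\big|\,d\tau+\jv^{1-m}e_k.
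\end{equation}
If $m\ge d+6$ and $\ell$ is a $k$-average at $x_0$, then
\begin{equation}\label{eq:average}
\ell(h(t))=\int_0^{\tau_k}\ell(S_\tau s(t-\tau))\,d\tau+O(e_k).
\end{equation}
\end{lemma}

\begin{proof}
In the sense of tempered distributions,
\[
h(t)=S_{\tau_k}h(t-\tau_k)+\int_0^{\tau_k}S_\tau\big[s+(a-a(x_0)):\nabla_v^2h\big](t-\tau)\,d\tau.
\]
For $\tau\le\tau_k$, \eqref{eq:semigroup} and \eqref{eq:shell} give
\[
\Pi_kS_\tau=\Pi_kS_\tau(Q_{k^+}-Q_{k^-})=\Pi_kS_\tau M_{k^+},\qquad \ell S_\tau=\ell S_\tau M_{k^+}.
\]

The integral in the exponential of \eqref{eq:semigroup} is at least $c(\tau|\nu|^2+\tau^3|\xi|^2)$. For $\tau=\tau_k$ this exceeds $ck^\eta$ on the supports of the symbols of $\Pi_k$ and $\Delta_kM_{k^+}$. These supports have polynomial size. Hence $\Pi_kS_{\tau_k}$ and $\Delta_kM_{k^+}S_{\tau_k}$ have norm $O(k^{-2})$ for $\|\cdot\|_{\infty,m}$, which disposes of the first term.

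Since $M_{k^+}$ commutes with $a$, the last term in the bracket may be replaced by a function bounded by $C|x-x_0|\jv^{-m}\|\nabla_v^2M_{k^+}h\|_{\infty,m}$. Apply $\Pi_kS_\tau$ and evaluate at $(x_0,v)$, or apply $\Delta_kS_\tau$ and evaluate at $(x_0-\tau'v,v)$. In both cases the factor $|x-x_0|$ becomes $O(\tau_k\jv)$. This proves \eqref{eq:average}. It also proves \eqref{eq:pointwise} at the arbitrary point $x_0$, once $S_\tau$ is dominated by $\overline S_\tau$.
\end{proof}

\begin{lemma}\label{lem:holder}
Let $\|F\|_{L^p}\le R$. Let $h$ be a solution of $\Ll_Fh=s$ on $(-\infty,T)\times TN$ that vanishes for $t<0$, with $\|h\|_\infty$, $\|h\|_{1,0}$ and $\|s\|_{p,0}$ finite. Then, for $m\ge0$, $\lambda\ge1$ and every cut-off $\chi$,
\begin{gather}
\sup_kk^{2/3-\alpha/10}\|\Pi_k(\chi h)\|_{\infty,m-4}+\|\nabla_vh\|_{\infty,m-4}+\|h\|_{\Cc,m-4}\le C_R\big(\|h\|_{\infty,m}+\|s\|_{p,m}\big),\label{eq:holder}\\
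\|h\|_{\infty,m}\le C_R\big(\lambda^{-1}\|s\|_{p,0}+\lambda^{4d}\|h\|_{1,m^*}\big).\label{eq:L1Linfty}
\end{gather}
If $16d\le m\le p-d-1$ and $T=t_1+T'$ with $T'\le1$, then
\begin{equation}\label{eq:L1}
\|h\|_{1,m}\le C_R\big(\|h\mathbf 1_{t\le t_1}\|_{1,m}+T'\|s\|_{p,m+d+1}\big).
\end{equation}
The constants depend on $\met$ only through its Lipschitz and ellipticity bounds.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Normalize $\|h\|_{\infty,m}+\|s\|_{p,m}=1$. The drift $G$ is a polynomial of degree two in $v$ with coefficients in $L^p$. Multiplication by it does not move the spectrum in $v$. Hence, for $l\le k^+$,
\[
\|Q_l(\wt\chi G\cdot\nabla_v(\chi h))\|_{\infty,n-2}\lesssim l^\eta\|\nabla_vM_{16k^+}(\chi h)\|_{\infty,n}.
\]
By \eqref{eq:local} and \eqref{eq:pointwise} we get, for $n\le m$,
\[
\|\Pi_k(\chi h)\|_{\infty,n-2}\lesssim\tau_k(k^+)^\eta\big(1+\|\nabla_vM_{16k^+}(\chi h)\|_{\infty,n}\big).
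\]
For $n=m$ the last norm is $O((k^+)^{1/3})$, so that $\|\Pi_k(\chi h)\|_{\infty,m-2}\lesssim k^{-1/3+4\eta}$. Therefore
\[
\|\nabla_vM_l(\chi h)\|_{\infty,m-2}\lesssim\sum_k\min(k,l)^{1/3}k^{-1/3+4\eta}\lesssim l^{4\eta}.
\]
The choice $n=m-2$ now gives $\|\Pi_k(\chi h)\|_{\infty,m-4}\lesssim k^{-2/3+8\eta}$. This bounds the first two terms of \eqref{eq:holder}. In the norm $\|\cdot\|_{\infty,m-4}$, the function $(1-Q_l)(\chi h)$ is $O(l^{-1/2})$, and by the equation the first derivatives of $Q_l(\chi h)$ in $(t,x,v)$ are $O(l)$. This bounds the third term.

\textbf{Step 2.} By Step 1 with $m=0$, for every $l$,
\[
|\chi h|\lesssim l^{2d}\jv^{-m^*}\|h\|_{1,m^*}+l^{-1/2}\jv^4\big(\|h\|_\infty+\|s\|_{p,0}\big).
\]
Take $l$ of the order of $\lambda^2\jv^{2(m+4)}$. For large $\lambda$ the term $\lambda^{-1}\|h\|_\infty$ is absorbed, and we get \eqref{eq:L1Linfty}. Smaller $\lambda$ are covered by enlarging $C_R$.

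\textbf{Step 3.} In a chart, mollify $h$ at scale $\delta$ in $(t,x)$ and $\delta^2$ in $v$. The commutator with $v\cdot\nabla_x$ is $O(\delta)$. The other terms of the equation are in $L^p_{\rm loc}$, or are the $v$-divergence of the locally bounded field $a\nabla_vh$. So the chain rule applies to $h$, and $\Ll_F|h|\le|s|$.

The geodesic part of $\Ll_F$ preserves the Liouville measure and the speed. Test against truncations of $\jv^m$, computed with the metric $\met$, and use
\[
|F|\jv^{m-1}\le\jv^m+|F|^{m+d+1}\jv^{-d-1}.
\]
We find that $y(t)=\int\jv^m|h(t)|$ is finite and that
\begin{equation}\label{eq:moment}
y'\le-\beta my+C\int(1+|F|)\jv^{m-1}|h|+\int\jv^m|s|\le C_R\big(y+\|h(t)\|_\infty+\|s\|_{p,m+d+1}\big).
\end{equation}
By \eqref{eq:L1Linfty} with horizon $t$, we have $\|h(t)\|_\infty\lesssim\|s\|_{p,0}+\sup_{t'\le t}y(t')$. Gronwall's lemma gives \eqref{eq:L1}.
\end{proof}

\subsection{Well-posedness of the linear equation}

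\begin{proposition}\label{prop:linear}
Let $F$ be a vector field on $(0,T)\times N$ with $\|F\|_{L^p}\le R$.
\begin{itemize}
\item[(i)] The problem $\Ll_Ff=0$, $f(0)=f_0$, has a unique solution $f=f[F]$ with $\|f\|_\infty+\|f\|_{1,0}<\infty$. It is nonnegative and $\|f\|_{\infty,m_3}<\infty$. If $T\le1$, then $\|f-f_0\|_{\infty,m_3}\le C_RT^c$.
\item[(ii)] If also $\|f[F]\|_{\infty,m_3}\le R$, $\|\wt F\|_{L^p}\le R$, and $\wt F=F$ for $t<T-T'$ with $T'\le1$, then
\[
\|f[\wt F]-f[F]\|_{\infty,m_2}\le C_RT'^c\|\wt F-F\|_{L^p}.
\]
\item[(iii)] If $F$ is the lift of a field on $\Dd$, the confined equation with force $F$ has a weak solution with finitely many hits and $\int_0^T|F(t,X_t)|^2dt<\infty$ a.s. Such a solution is unique in law, and the lift of its density is $f[F]$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1. Estimates.} The function $f-f_0$ solves the equation with source $-\Ll_Ff_0$, all of whose norms $\|\cdot\|_{p,m}$ are bounded. The bounds in (i) follow from \eqref{eq:L1} with $m=m_3^*$, and from \eqref{eq:L1Linfty} with $\lambda$ a small negative power of $T$ when $T\le1$.

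The difference $f[\wt F]-f[F]$ solves the equation for $\Ll_{\wt F}$ with source $-(\wt F-F)\cdot\nabla_vf[F]$. By \eqref{eq:holder}, $\|\nabla_vf[F]\|_{\infty,m_2^*+d+1}\le C_R$. So \eqref{eq:L1} and \eqref{eq:L1Linfty} give (ii). Uniqueness follows from \eqref{eq:L1} with $s=0$.

\textbf{Step 2. Existence.} Choose smooth, uniformly Lipschitz metrics $\met_n\to\met$ whose derivatives converge a.e. Choose smooth fields $F_n$, bounded in $L^\infty_tL^p_x$, which converge to $F$ in $L^p_{t,x}$. The Langevin diffusion on $TN$ for $(\met_n,F_n)$ does not explode. The adjoint of its generator for the Liouville measure is $d\beta$ plus the generator of another non-explosive diffusion. Hence, if it starts from the normalized density $f_0$, its density $f_n$ is bounded by $Ce^{d\beta t}$.

Step 1 and \eqref{eq:holder} apply uniformly in $n$. A subsequence of $(f_n)$ therefore converges locally uniformly to a solution $f$. The drifts are bounded in $L^2(dt\otimes d\mathbb P)$ and the diffusion coefficients are bounded, so the laws of the processes are tight. The marginal densities are uniformly bounded and the coefficients converge in $L^1_{\rm loc}$. Hence a limit $(\widehat X,V)$ solves the martingale problem for $(\met,F)$, and its density is proportional to $f$.

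\textbf{Step 3. Folding.} Extend the coordinate $r$ to a smooth function on $N$ that vanishes only on the seam. The paths of $r(\widehat X)$ are $\Cc^1$. We use Bulinskaya's argument \cite{Bul}. If a path vanishes together with its derivative at some time, then
\[
\delta^{-1}\big|\{t\le T:\ |r(\widehat X_t)|<\delta\}\big|\to\infty\qquad\mbox{as }\delta\to0.
\]
The expectation of this quantity is bounded, because $\widehat X_t$ has a bounded density. By Fatou's lemma, all hits of the seam are a.s.\ transversal, and so finite in number.

Set $X=\pi(\widehat X)$ and $U=d\pi(\widehat X)V$. At each hit, $U$ is specularly reflected. Between hits, $\pi$ is an isometric chart. Hence $U_t-U_0-K_t-\int_0^t(F-\beta U)\,ds$ is a continuous local martingale with bracket $\sigma^2tI$, and $(X,U)$ is a weak solution. By uniqueness in (i), $f$ is a lift.

For $F=0$, pathwise uniqueness follows by induction on the hitting times, as in \cite{BJ15}. For general $F$, stop when $\int_0^t|F(s,X_s)|^2ds$ reaches $n$. Girsanov's theorem shows that the law of the stopped process is uniquely determined. Then let $n\to\infty$.
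\end{proof}

\section{On the velocity averages of the Fokker--Planck equation}\label{sec:averages}

This section contains the main estimate, Proposition \ref{prop:gain}.

\subsection{The space of forces}

\begin{lemma}\label{lem:X}
\begin{itemize}
\item[(i)] $\|H\|_{L^p}\lesssim\|H\|_\XX$, and $\XX(N)$ is compactly embedded in $L^2(N)$.
\item[(ii)] Piecewise $\Cc^\alpha$ functions belong to $\XX$.
\item[(iii)] $\|\Delta_k(\gamma H)-\gamma\Delta_kH\|_{(k)}\lesssim k^{-1/5}\|\gamma\|_{\Cc^{1/4}}\|H\|_{L^p}$. In particular, multiplication by $\gamma\in\Cc^{1/4}$ is bounded on $\XX$.
\item[(iv)] For a smooth change of coordinates $\phi$ and a cut-off $\chi$,
\[
\|\Delta_k(\chi\,H\circ\phi)\|_{(k)}\lesssim\max_{k/C\le l\le Ck}\|\Delta_lH\|_{(l)}+k^{-1}\|H\|_\XX.
\]
In particular, $\XX(N)$ does not depend on the charts.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\|H\|_\XX=1$. On a unit ball, $\Delta_kH$ is $O(k^{-\alpha})$ in $L^2$ and $O(k^\varepsilon)$ in $L^\infty$, hence $O(k^{-\alpha/p})$ in $L^p$. This gives (i).

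If $H$ is piecewise $\Cc^\alpha$, then $|\Delta_kH|\lesssim k^{-\alpha}+(1+k|r|)^{-1}$. The last function is $O(k^{-1/20})$ in the norm $|\cdot|_{k^{-9/10}}$, whence (ii).

The commutator in (iii) is $O(k^{-1/4+\eta})$ in $L^\infty$, as one sees from its kernel. For (iv), integration by parts shows that the operator $H\mapsto\Delta_k(\chi\,(\Delta_lH)\circ\phi)$ is $O(\max(k,l)^{-2})$ from $\XX$ to $L^\infty$, unless $k$ and $l$ are comparable.
\end{proof}

\subsection{Amplitudes}

When $F\in\XX$, the right-hand side of \eqref{eq:local} is a sum of products $H(t,x)w(v)\psi(t,x,v)$, with $H\in\XX$ and $w$ a monomial. We now isolate what is needed of the factor $\psi$. For $\tau\ge0$, set
\[
\|h\|_{[\tau]}=\sup_{x,\ \tau'\ge\tau}\big\|\jv^{d+4}h(x-\tau'v,v)\big\|_{L^2(dv)}.
\]
A translation by $(y,v')$ multiplies this norm by at most $C\langle v'\rangle^{d+4}$. Hence $\Pi_k$ and $|\Pi_k|$ are bounded for it, and Bernstein's inequality holds. Moreover, for $\tau\le1$,
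\begin{equation}\label{eq:ray}
\|\overline S_\tau h\|_{[0]}\lesssim\|h\|_{[\tau]},\qquad
\|h\|_{[0]}\lesssim\|h\|_{\infty,2d+4},\qquad
\|Hh\|_{[\tau]}\lesssim|H|_\tau\|h\|_{\infty,2d+4}.
\end{equation}
The last bound holds because $\int|H(x-\tau'v)|^2\jv^{-2d}dv\lesssim|H|_{\tau'}^2$.

\begin{definition}\label{def:amplitude}
Let $[\psi]$ be the smallest constant such that, for every $k$ and every $k$-average $\ell$,
\begin{align}
\|\Pi_k\psi\|_{\infty,m_1}&\le[\psi]\,k^{-1/3+\alpha/5},\label{eq:A1}\\
\|\Pi_k\psi\|_{[0]}&\le[\psi]\,k^{-1/3-4\alpha/5},\label{eq:A2}\\
\sup_t|\ell(\psi(t))|&\le[\psi]\,k^{-2/5}.\label{eq:A3}
\end{align}
Let $[\psi]_1$ be the smallest constant in \eqref{eq:A1} alone.
\end{definition}

For a Schwartz function of $v$ alone, $[\psi]$ is bounded by a Schwartz seminorm. The next lemma shows that the equation upgrades \eqref{eq:A1}, which Lemma \ref{lem:holder} provides, to all three bounds.

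\begin{lemma}\label{lem:amplitude}
Let $\Kk h=\sum_iH_iw_i\psi_i$ on $(-\infty,T)\times\er^{2d}$, where the $w_i$ are monomials of degree at most two. Assume that
\[
\Nn:=\sum_i\|H_i\|_\XX[\psi_i]_1+\sup_kk^{2/3-\alpha/10}\|\Pi_kh\|_{\infty,m_1}<\infty.
\]
Then $[h]+[\nabla_vh]\lesssim\Nn^{1-c}\|h\|_{\infty,m_1}^c$.
\end{lemma}

\begin{proof}
Let $\Nn=1$. Then $\|\nabla_v^2M_lh\|_{\infty,m_1}\lesssim l^{\alpha/10}$, so Lemma \ref{lem:duhamel} applies with $m=m_1$ and
\begin{equation}\label{eq:ek}
e_k\lesssim k^{-5/4}.
\end{equation}
It suffices to consider large $k$, and one term $Hw\psi$ with $\|H\|_\XX=[\psi]_1=1$.

\textbf{Step 1.} Let $H^{(l)}=(J_{8l}-J_{l/16})H$. Inspection of the spectra gives
\[
\Pi_l(Hw\psi)=\Pi_l\big(Hw(1-Q_{l/64})\psi\big)+\Pi_l\big(H^{(l)}wQ_{l/64}\psi\big).
\]
The first term is $O(l^{\eta-1/3+\alpha/5})$ in $\|\cdot\|_{\infty,2d+4}$. By \eqref{eq:ray}, the second is $O(l^{-\alpha})$ in $\|\cdot\|_{[\tau]}$ when $\tau\ge l^{-9/10}$, and $O(l^\varepsilon)$ for every $\tau$. Sum over $k^-<l\le k^+$, and use \eqref{eq:pointwise} and \eqref{eq:ray}. We obtain
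\[
\|\Pi_kh\|_{[0]}\lesssim\tau_k(k^-)^{-\alpha}+(k^-)^{\varepsilon-9/10}+k^{-5/4}\lesssim k^{-2/3-9\alpha/10}.
\]

\textbf{Step 2.} Let $\ell$ be a $k$-average. We have $|\ell(S_\tau(Hw\psi))|\lesssim k^\eta\|\psi\|_{\infty,m_1}$. For $\tau\ge10k^{-4/5}$, \eqref{eq:shell} allows us to replace $\psi$ by $(1-Q_l)\psi$, where $l$ is the largest dyadic number with $l^{1/3}\le\tau k/10$. The bound then improves to $k^\eta(\tau k)^{-1+3\alpha/5}$. By \eqref{eq:average},
\[
|\ell(h(t))|\lesssim k^{-4/5+\eta}.
\]
Now display the dependence of $\ell$ on $\varphi$. An integration by parts gives
\[
\ell_\varphi(\nabla_vh)=-\ell_{\nabla\varphi}(h)+\tau'\nabla_{x_0}\ell_\varphi(h).
\]
Bernstein's inequality, applied to $\varphi$ and to $x_0\mapsto\ell_\varphi(h)$, shows that $\nabla_v$ costs a factor $O(k^{1/3+\eta})$.

\textbf{Step 3.} For $h$ and $\nabla_vh$, we have bounded the left-hand sides of \eqref{eq:A1}--\eqref{eq:A3} by multiples of
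\[
k^{-1/3+\alpha/10},\qquad k^{-1/3-9\alpha/10},\qquad k^{-7/15+2\eta}.
\]
Each exponent is strictly better than required. The same quantities are also $O(k\|h\|_{\infty,m_1})$. A geometric mean of the two bounds ends the proof.
\end{proof}

\subsection{The gain of one derivative}

Set $\Rr_\tau h(x)=\int h(x-\tau v,v)\,dv$, so that $\widehat{\Rr_\tau h}(\xi)=\hat h(\xi,\tau\xi)$.

\begin{lemma}\label{lem:xray}
For every monomial $w$ of degree at most four,
\[
\int_0^{\tau_k}\|\Delta_k\Rr_\tau(Hw\psi)\|_{(k)}\,d\tau\lesssim k^{-1}\|H\|_\XX[\psi].
\]
\end{lemma}

\begin{proof}
Let $\|H\|_\XX=[\psi]=1$. We may take $k$ large. Choose a dyadic number $K$ of the order of $k^{4/5}$, and split
\[
H=H^{(k)}+J_KH+H',\qquad H^{(k)}=(J_{8k}-J_{k/16})H.
\]
For any functions $\mathsf H(x)$ and $\phi(x,v)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\Rr_\tau(\mathsf Hw\phi)(x)|^2\le\|\phi\|_{[0]}^2\int|\mathsf H(x-\tau v)|^2\jv^{-2d}\,dv.
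\end{equation}

\textbf{Step 1. Frequencies comparable to $k$.} Take the supremum of \eqref{eq:CS} in $x$, and also its average over a ball. This yields $\|\Rr_\tau(H^{(k)}w\phi)\|_{(k)}\lesssim\|\phi\|_{[0]}$. On the other hand, $\Delta_k\Rr_\tau(H^{(k)}wQ_l\psi)=0$ when $4l^{1/3}<\tau k$. Take the largest such $l$ and $\phi=(1-Q_l)\psi$, or $\phi=\psi$ if there is none. By \eqref{eq:A2},
\[
\|\Delta_k\Rr_\tau(H^{(k)}w\psi)\|_{(k)}\lesssim(1+\tau k)^{-1-12\alpha/5}.
\]
The integral in $\tau$ is $O(k^{-1})$. For the two other terms it is enough to prove that the integral of the $L^\infty$ norm is $O(k^{-1-\alpha})$.

\textbf{Step 2. Low frequencies.} In $\Delta_k((J_KH)w\psi)$ we may replace $\psi$ by $\sum_{k/4\le l\le4k}\Delta_l\psi$. For fixed $(t,x,\tau)$, consider $\varphi(v)=w(v)(J_KH)(t,x-\tau v)$. It is $O(k^\varepsilon\jv^4)$, and its spectrum lies in the ball of radius $2K\tau_k\lesssim k^{2/15+\eta}$. So $\Rr_\tau((J_KH)w\Delta_l\psi)(x)$ is $O(k^\varepsilon)$ times an $l$-average of $\psi$. By \eqref{eq:A3}, the contribution of this term is
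\[
O(\tau_kk^{\varepsilon-2/5})=O(k^{-16/15+2\eta}).
\]

\textbf{Step 3. Remaining frequencies.} The spectrum of $H'$ avoids $\{k/8<|\xi|<8k\}$, so we may replace $\psi$ by $\phi=(1-Q_{k/16})\psi$. For $\tau\ge K^{-9/10}$ we have $|H'|_\tau\lesssim\sum_{l>K}l^{-\alpha}\lesssim K^{-\alpha}$. By \eqref{eq:CS} and \eqref{eq:A2}, these values of $\tau$ contribute
\[
O(\tau_kK^{-\alpha}k^{-1/3-4\alpha/5})=O(k^{-1-8\alpha/5+\eta}).
\]
For the smaller values we use $\|H'\|_{L^p}\lesssim1$ and \eqref{eq:A1}. They contribute
\[
O(K^{-9/10}k^\eta k^{-1/3+\alpha/5})=O(k^{-21/20}).
\]
Since $\alpha\le1/100$, all these bounds are $O(k^{-1-\alpha})$.
\end{proof}

\begin{proposition}\label{prop:gain}
Under the assumptions of Lemma \ref{lem:amplitude}, for every monomial $w$ of degree at most two,
\begin{equation}\label{eq:gain}
\Delta_k\int wh\,dv=\sum_i\Lambda_k(H_iw_i\psi_i)+O(k^{-5/4}\Nn)\qquad\mbox{in }L^\infty,
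\end{equation}
where $\Lambda_k$ is a linear map with the following properties.
\begin{itemize}
\item[(i)] $\|\Lambda_k(Hw_i\psi)\|_{(k)}\lesssim k^{-1}\|H\|_\XX[\psi]$.
\item[(ii)] If $H\psi$ vanishes outside a time interval of length $T'$, then $\|\Lambda_k(Hw_i\psi)\|_\infty\lesssim T'k^\eta\|H\|_\XX[\psi]$.
\item[(iii)] If $\psi$ is a Schwartz function of $v$ alone and $k\ge2$, then
\[
\Lambda_k(H\psi)(t)=\int_0^\infty\widehat{w\psi}(\tau D)\Delta_kH(t-\tau)\,d\tau+O(k^{-5/4}\|H\|_\XX),
\]
with a constant bounded by a Schwartz seminorm of $\psi$.
\end{itemize}
\end{proposition}

\begin{proof}
Use \eqref{eq:average} with $\varphi=w$ and $\tau'=0$, together with \eqref{eq:ek}. After the change of variable $v\to v-Z_\tau$, we obtain \eqref{eq:gain} with
\[
\Lambda_k(s)(t,x_0)=\int_0^{\tau_k}\EE\Big[\Delta_k\Rr_\tau\big(w(\cdot-Z_\tau)s(t-\tau)\big)(x_0+I_\tau+\tau Z_\tau)\Big]\,d\tau.
\]
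Assertion (ii) is immediate. For (i), expand $w(v-Z_\tau)$ in powers of $v$, and dominate the law of $(I_\tau,Z_\tau)$ by one that does not depend on $x_0$. Minkowski's inequality reduces (i) to Lemma \ref{lem:xray}.

For a Schwartz function $\phi(v)$, the function $\Delta_k\Rr_\tau(H\phi)=\hat\phi(\tau D)\Delta_kH$ is $O((1+\tau k)^{-4}k^\varepsilon\|H\|_\XX)$. Replacing $Z_\tau$ and $I_\tau$ by $0$ therefore costs at most $\|H\|_\XX$ times
\[
Ck^\varepsilon\int_0^\infty(\tau^{1/2}+k\tau^{3/2})(1+\tau k)^{-4}\,d\tau\lesssim k^{-3/2+\varepsilon}.
\]
Extending the integral to $\tau>\tau_k$ costs less. This proves (iii).
\end{proof}

\section{On the equation for the pressure}\label{sec:pressure}

\subsection{Symbols}

A \emph{symbol} is a function of $x\in\er^d$, $\re z\ge0$ and $\xi\ne0$ of the form
\[
\sy(x,z,\xi)=\sy_\infty(x,\omega)+\int_0^\infty e^{-\zeta\tau}\varkappa(x,\tau,\omega)\,d\tau,\qquad \zeta=z/|\xi|,\quad\omega=\xi/|\xi|.
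\]
Here $\sy_\infty$ is smooth on $\mathbb S^{d-1}$, and $\varkappa$ is smooth on $[0,\infty)\times\mathbb S^{d-1}$ and rapidly decreasing with its derivatives. Both take values in the bounded Lipschitz functions of $x$.

Equivalently, $\sy$ is holomorphic in $\zeta$, and smooth in $(\zeta,\omega)$ up to the boundary of the half-plane, the point $\infty$ included. One implication follows by integration by parts. For the other, expand $\sy$ at infinity in powers of $(1+\zeta)^{-1}$ and apply Fourier inversion to the remainder. Hence a product of symbols is a symbol, and so is $1/\sy$ when $\inf|\sy|>0$.

We regard $z$ as the Laplace variable of $t$. For fixed $x_0$ and $k\ge2$, the operator $\sy(x_0,\partial_t,D)\wt\Delta_k$ is the space-time convolution with
\[
k^dK_0(x_0,ky)\,\delta_0(\tau)+k^{d+1}K_1(x_0,k\tau,ky)\mathbf 1_{\tau>0}.
\]
The kernels $K_0$, $K_1$ and their Lipschitz norms in $x_0$ are rapidly decreasing. We write $\sy(x,\partial_t,D)\Delta_kH$ for the result obtained on setting $x_0=x$. The map $\Delta_kH\mapsto\sy(x,\partial_t,D)\Delta_kH$ is bounded for $\|\cdot\|_{(k)}$, so that
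\[
\Op(\sy)H=\sum_{k\ge2}\wt\Delta_k\big[\sy(x,\partial_t,D)\Delta_kH\big]
\]
is bounded on $L^\infty_t\XX$.

For $H,H'$ in a bounded set of $L^\infty_t\XX$, we write $H'\approx\sy\cdot H$ \emph{with error $\delta$} if
\[
\|\Delta_kH'-\sy(x,\partial_t,D)\Delta_kH\|_{(k)}\lesssim k^{-c}+\delta\qquad(k\ge2).
\]
The kernels are concentrated on $|y|\lesssim1/k$, and moving $x_0$ by $y$ changes them by $O(|y|)$. This gives the first two of the following rules. The third follows from the form of the kernel.
\begin{description}
\item[(S1)] $\Op(\sy)H\approx\sy\cdot H$ with error $0$.
\item[(S2)] If $H'\approx\sy\cdot H$ and $H''\approx\sy'\cdot H'$, then $H''\approx\sy'\sy\cdot H$, and the errors add. If $\inf|\sy|>0$, then also $H\approx\sy^{-1}\cdot H'$.
\item[(S3)] If $\sy_\infty=0$ and $H$ vanishes outside a time interval of length $T'$, then $\sy(x,\partial_t,D)\Delta_kH$ and $\Delta_k\Op(\sy)H$ are $O(kT'\|H\|_\XX)$ in $\|\cdot\|_{(k)}$.
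\end{description}

\subsection{The response of the moments to the force}

In a chart, let $w$ be a monomial of degree at most two, and let $1\le j\le d$. Set
\[
\mu_w(F)=\int w\,(f[F]-f_0)\,dv,\qquad
\sy_{w,j}(x,z,\xi)=-i\xi_j\int\frac{w(v)\nabla_vf_0(x,v)}{z+i\xi\cdot v}\,dv.
\]
This is a vector-valued symbol that vanishes at $z=\infty$. We also set
\[
\delta_F=\|f[F]-f_0\|_{\infty,m_1}.
\]

\begin{proposition}\label{prop:response}
Let $\|F\|_\XX+\|f[F]\|_{\infty,m_3}\le R$, and let $\chi$ be a cut-off.
\begin{itemize}
\item[(i)] We have $\|\chi\partial_j\mu_w(F)\|_\XX\le C_R$, and $\chi\partial_j\mu_w(F)\approx\sy_{w,j}\cdot\chi F$ with error $\delta_F^c+e_0$. Here $e_0$ is a seminorm of $\Ll_0f_0$ in the space of Schwartz functions of $v$ with piecewise $\Cc^\alpha$ values.
\item[(ii)] Let $\wt R\ge R$ and $\|\wt F\|_\XX\le\wt R$, with $\wt F=F$ for $t<T-T'$ and $T'\le1$. Then
\[
\big\|\chi\partial_j\big(\mu_w(\wt F)-\mu_w(F)\big)-\Op(\sy_{w,j})\chi(\wt F-F)\big\|_\XX\le\vartheta\,\|\wt F-F\|_\XX,
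\]
where
\begin{equation}\label{eq:theta}
\vartheta=C_R\,\delta_F^c+C_{\wt R}\,T'^c.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $h=f[F]-f_0$. It satisfies \eqref{eq:local} with $s=-F\cdot\nabla_vf_0-\Ll_0f_0$. Expand $\nabla_vf_0$ and $\Ll_0f_0$ on the Hermite functions $\psi_n(v)$. The coefficients $\gamma_n(x)$ of $\nabla_vf_0$ are rapidly decreasing in the Lipschitz norm. Those of $\chi\Ll_0f_0$ are rapidly decreasing in $\XX$. The coefficients of $\wt\chi G$ belong to $\XX$, by Lemma \ref{lem:X}.

In view of \eqref{eq:holder}, Lemma \ref{lem:amplitude} applies to $\chi h$ with $\Nn\le C_R$. Thus, for every cut-off,
\begin{equation}\label{eq:smallamp}
[\chi h]+[\nabla_v(\chi h)]\le C_R\delta_F^c.
\end{equation}
Now apply $\partial_j\wt\Delta_k$ to \eqref{eq:gain}; this multiplies the norms by $O(k)$. By Proposition \ref{prop:gain}(i), the terms of \eqref{eq:local} that contain $h$ contribute $O(\delta_F^c)$ in $\|\cdot\|_{(k)}$, and $\Ll_0f_0$ contributes $O(e_0)$. By Proposition \ref{prop:gain}(iii), the term $-\chi F\cdot\nabla_vf_0$ contributes, up to $O(k^{-1/5})$,
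\[
\sum_n\sy_n(\partial_t,D)\Delta_k(\gamma_n\cdot\chi F),\qquad \sy_n(z,\xi)=-i\xi_j\int\frac{w\psi_n}{z+i\xi\cdot v}\,dv.
\]
By Lemma \ref{lem:X}(iii) and (S2), this equals $\sy_{w,j}(x,\partial_t,D)\Delta_k(\chi F)+O(k^{-1/5})$. Finally, \eqref{eq:holder} and interpolation show that $\mu_w\partial_j\chi$ is $O(\delta_F^c)$ in $\Cc^{1/4}$.

(ii) Let $\Theta=\|\wt F-F\|_\XX$ and $h'=f[\wt F]-f[F]$. Then $h'$ satisfies \eqref{eq:local} for the force $\wt F$, with
\[
s=-(\wt F-F)\cdot\nabla_vf_0-(\wt F-F)\cdot\nabla_vh.
\]
By Proposition \ref{prop:linear}(ii) and \eqref{eq:holder}, Lemma \ref{lem:amplitude} applies with $\Nn\le C_{\wt R}\Theta$. It gives
\[
[\chi h']+[\nabla_v(\chi h')]\le C_{\wt R}T'^c\Theta.
\]
We argue as in (i). The terms that contain $h'$ contribute at most $C_{\wt R}T'^c\Theta$. By \eqref{eq:smallamp}, the term that contains $h$ contributes at most $C_R\delta_F^c\Theta$.

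What is left is $\Delta_k\Op(\sy_{w,j})\chi(\wt F-F)$ and a remainder bounded by $C_{\wt R}k^{-1/5}\Theta$ in $\|\cdot\|_{(k)}$. This remainder is also bounded by $C_{\wt R}k^2T'^c\Theta$. Indeed, so is every other term of the identity, by Proposition \ref{prop:linear}(ii), Proposition \ref{prop:gain}(ii) and (S3). A geometric mean of the two bounds concludes the proof.
\end{proof}

\subsection{The constraint and the inversion of its linear part}\label{sec:inversion}

Let $\mu_0,\mu_1,\mu_2$ be the integrals of $f[F]$ against $1$, $v$ and $v\otimes v$, for the Riemannian measure on $T_xN$. With $\nabla$ and $\dv$ taken for $\met$, they satisfy
\begin{equation}\label{eq:balance}
\partial_t\mu_0+\dv\mu_1=0,\qquad \partial_t\mu_1+\dv\mu_2=\mu_0F-\beta\mu_1.
\end{equation}
Fix a smooth metric $\met_0$ on $N$, with operators $\nabla_0$, $\dv_0$ and $\triangle_0$. Let $\jac$ be the density of the volume of $\met$ with respect to that of $\met_0$, and let $\overline q$ denote the $\met_0$-mean of a function $q$. Let $A=(-\triangle_0)^{1/2}$, with $A^{-1}=0$ on constants.

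Set $Y=\jac\,(\mu_0-1)$. The usual Poisson equation for the pressure corresponds to $\partial_t^2Y=0$, which degenerates at $z=0$. We use instead
\[
\Psi(F):=A^{-1}(\partial_t+A)^2Y.
\]
By $(H_0)$ we have $Y(0)=\partial_tY(0)=0$, and $Y$ has mean zero. Testing against the eigenfunctions of $A$ shows that
\begin{equation}\label{eq:equiv}
\Psi(F)=0\ \mbox{ on }(0,T)\quad\Longleftrightarrow\quad\mu_0=1\ \mbox{ on }[0,T].
\end{equation}
By \eqref{eq:balance},
\begin{gather*}
\Psi(F)=A^{-1}\dv_0\big(Z_1(F)-\jac F\big)+Z_2(F),\\
Z_1(F)=\jac\big(\dv\mu_2+\beta\mu_1-(\mu_0-1)F\big)-\nabla_0Y,\qquad Z_2(F)=-2\dv_0(\jac\mu_1).
\end{gather*}

\begin{proposition}\label{prop:inverse}
Assume $(H)$. There is a bounded linear operator $\Psi'$ on $L^\infty_t\XX(N)$, causal and invariant under time translations, with the following properties.
\begin{itemize}
\item[(i)] Under the assumptions of Proposition \ref{prop:response}, $\|\Psi(F)\|_\XX\le C_R$ and
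\[
\|\Psi(\wt F)-\Psi(F)-\Psi'(\wt F-F)\|_\XX\le\vartheta\|\wt F-F\|_\XX,
\]
with $\vartheta$ of the form \eqref{eq:theta}.
\item[(ii)] For small $T$, the operator $Lq=\Psi'(-\nabla A^{-1}q)-\overline q$ is invertible on $L^\infty(0,T;\XX(N))$, and its inverse is bounded uniformly in $T$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider linear operators $\Tt$ on $L^\infty(0,T;\XX(N))$ that are bounded uniformly for $T\le1$. We say that $\Tt$ \emph{has symbol} $\sy$ if, in each chart and for each cut-off, $\chi\Tt H\approx\sy\cdot\chi H$ with error $T^c$ for $\|H\|_\XX\le1$. By (S2), symbols multiply under composition. We say that $\Tt$ is \emph{short} if $\|\Tt H\|_{L^2}\lesssim T^c\|H\|_\XX$.

A short operator with symbol $0$ has norm $O(T^c)$. Indeed, its $k$-th block is bounded both by $C(k^{-c}+T^c)$ and by $Ck^dT^c$.

Lipschitz multipliers and classical pseudodifferential operators of order zero have their usual symbols, with error $0$. This follows from Lemma \ref{lem:X}(iii) and Appendix \ref{sec:recalls}. In particular it holds for $A^{-1}\dv_0$ and $\nabla A^{-1}$.

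\textbf{Step 1. Linearization.} In a chart, $Z=(Z_1,Z_2)$ is a sum of terms of four kinds:
\begin{itemize}
\item derivatives $\partial_j\mu_w(F)$ with Lipschitz coefficients;
\item moments $\mu_w(F)$ with piecewise smooth coefficients;
\item the term $-\jac(\mu_0-1)F$;
\item a piecewise $\Cc^\alpha$ function that depends only on $f_0$.
\end{itemize}
Hence $\|\Psi(F)\|_\XX\le C_R$. By Proposition \ref{prop:linear}(ii), \eqref{eq:holder} and interpolation,
\[
\|\mu_w(F)\|_{\Cc^{1/4}}\le C_R\delta_F^c,\qquad\|\mu_w(\wt F)-\mu_w(F)\|_{\Cc^{1/4}}\le C_{\wt R}T'^c\|\wt F-F\|_\XX.
\]
So the terms of the second and third kinds change by at most $\vartheta\|\wt F-F\|_\XX$. Proposition \ref{prop:response}(ii) then gives
\[
\|\chi(Z(\wt F)-Z(F))-Z'_\chi(\wt F-F)\|_\XX\le\vartheta\|\wt F-F\|_\XX,
\]
where $Z'_\chi$ is a combination of the operators $\Op(\sy_{w,j})\chi$ with Lipschitz coefficients.

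Set $Z'=\sum_i\wt\chi_iZ'_{\chi_i}$ and $\Psi'F=A^{-1}\dv_0(Z_1'F-\jac F)+Z_2'F$. Then (i) holds. By (S3), the $k$-th block of $Z'_\chi F$ is $O(\min(1,kT)k^{-\alpha})$ in $L^2_{\rm loc}$, so $Z'$ is short.

Now take $F=0$, $\|\wt F\|_\XX\le1$ and $T'=T$, so that $\vartheta=O(T^c)$. Both $\chi Z'\wt F$ and $Z'_\chi\wt F$ approximate $\chi(Z(\wt F)-Z(0))$. Hence $\chi Z'-Z'_\chi$ has norm $O(T^c)$, and $Z'$ has in every chart the symbol given by that chart's formula.

\textbf{Step 2. The symbol of $L$.} Write $\lambda_0=|\xi|_{\met_0}$ and $\lambda=|\xi|_\met$, and integrate with the Riemannian measure on $T_xN$. The contributions of $\mu_2$, $\mu_1$ and $\mu_0$ combine into a square, and the symbol of $L$ is
\[
\sy=\frac{\jac}{\lambda_0^2}\left(-\lambda^2+\int\frac{(\lambda_0-i\xi\cdot v)^2}{z+i\xi\cdot v}\;i\met^{-1}\xi\cdot\nabla_vf_0\,dv\right).
\]
The fraction in the integral equals $(\lambda_0+z)^2(z+i\xi\cdot v)^{-1}-2(\lambda_0+z)+(z+i\xi\cdot v)$. Integrating by parts and using $\int f_0\,dv=1$, we find
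\[
\sy=-\jac\,\frac{\lambda^2(\lambda_0+z)^2}{\lambda_0^2}\int\frac{f_0\,dv}{(z+i\xi\cdot v)^2}
=-\jac\Big(1+\frac z{\lambda_0}\Big)^2\,\Pp\Big(\pi(x),\frac z\lambda,\omega\Big),
\]
where $\omega$ is the Euclidean unit vector corresponding to $\xi/\lambda$. Moreover $\sy_\infty=-\jac\lambda^2/\lambda_0^2$. By $(H_{\rm Penrose})$ and compactness, $\inf|\sy|>0$.

\textbf{Step 3. The instantaneous part.} The operator $L$ is the sum of a short operator and of
\[
L_0q=A^{-1}\dv_0(\jac\nabla A^{-1}q)-\overline q.
\]
The operator $L_0$ does not depend on time, has symbol $\sy_\infty$, and $-L_0$ is coercive on $L^2(N)$.

If $\Tt$ has a symbol $\sy'$ with $\inf|\sy'|>0$, then $\sum_i\wt\chi_i\Op(1/\sy')\chi_i$ is a left and right inverse of $\Tt$ modulo operators with symbol $0$. To see this, consider the $i$-th term. For cut-offs in the $i$-th chart, use (S1) and (S2). For cut-offs $\chi$ with $\chi\wt\chi_i=0$, the definition gives $\chi\Tt\wt\chi_iH\approx0$. These two kinds of cut-offs generate a partition of unity, and Lemma \ref{lem:X}(iv) passes from one chart to another.

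For $\Tt=L_0$, the remainders do not depend on time and have blocks $O(k^{-c})$. They are therefore compact on $\XX(N)$, and $L_0$ is Fredholm. Deforming $\jac\met^{-1}$ linearly into $\met_0^{-1}$ joins $L_0$ to $-\mathrm{Id}$ through Fredholm operators, so its index is zero. It is injective by coercivity. Hence $L_0$ is invertible on $\XX(N)$, and by (S2) its inverse has symbol $1/\sy_\infty$.

\textbf{Step 4. Conclusion.} The operator $\Tt=L_0^{-1}L$ has symbol $\sy/\sy_\infty$, and $\Tt-\mathrm{Id}$ is short. Set
\[
\Tt'=\mathrm{Id}+\sum_i\wt\chi_i\Op(\sy_\infty/\sy-1)\chi_i.
\]
By (S3), $\Tt'-\mathrm{Id}$ is short. So $\Tt\Tt'-\mathrm{Id}$ and $\Tt'\Tt-\mathrm{Id}$ are short, and they have symbol $0$ by the argument of Step 3. Their norms are thus $O(T^c)$, and a Neumann series proves (ii).
\end{proof}

\section{Well-posedness for the incompressible Lagrangian stochastic model}\label{sec:wp}

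\subsection{Construction of a solution}

Let $\Bb(F)$ be the vector field on $N$ given, in the Euclidean coordinates of each copy, by $\int b(u)f[F]\,du$. By \eqref{eq:holder} it is piecewise $\Cc^{1/3}$. Under the assumptions of Proposition \ref{prop:response}, Proposition \ref{prop:linear}(ii), interpolation and Lemma \ref{lem:X}(ii) give
\begin{equation}\label{eq:B}
\|\Bb(F)\|_\XX\le C_R,\qquad\|\Bb(\wt F)-\Bb(F)\|_\XX\le C_{\wt R}T'^c\|\wt F-F\|_\XX.
\end{equation}

To a function $q$ and a field $B$ in $L^\infty(0,T;\XX(N))$ we associate $P=A^{-1}q$ and $F=-\nabla P+B$. We call $(q,B)$ a \emph{solution pair} if
\[
\Psi(F)=\overline q\qquad\mbox{and}\qquad B=\Bb(F).
\]
Since $\Psi(F)$ has mean zero, the first equation is equivalent, by \eqref{eq:equiv}, to $\overline q=0$ and $\mu_0=1$.

\begin{lemma}\label{lem:step}
Assume $(H)$. For each $R_0$ there are $R_1,\delta_0,T_0>0$ with the following property. Let $(q,B)$ be a solution pair on $(0,t_1)$, $t_1\ge0$, such that
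\[
\|q\|_\XX+\|B\|_\XX+\|f[F]-f_0\|_{1,m_3^*}\le R_0,\qquad\delta_F\le\delta_0.
\]
Then it extends to a solution pair on $(0,t_1+T_0)$ with $\|q\|_\XX+\|B\|_\XX\le R_1$.
\end{lemma}

\begin{proof}
Consider the extensions of $(q,B)$ to $(0,t_1+T_0)$. On $(t_1,t_1+T_0)$, where $L$ is invertible by time translation, define
\[
\Phi(q,B)=\big(q-L^{-1}(\Psi(F)-\overline q),\ \Bb(F)\big).
\]
On this interval we use the norm $\|q\|_\XX+C_1\|B\|_\XX$, where $C_1$ is a constant larger than $1+4\|L^{-1}\Psi'\|$.

By \eqref{eq:L1} and \eqref{eq:L1Linfty}, on a ball of extensions we have $\|F\|_\XX+\|f[F]\|_{\infty,m_3}\le R$, where $R$ depends only on $R_0$ and the radius. The H\"older continuity in time in \eqref{eq:holder} gives $\delta_F\le\delta_0+C_RT_0^{1/3}$.

By Proposition \ref{prop:inverse} and \eqref{eq:B}, the image of the extension by zero has norm at most some $C(R_0)$, whatever the small value of $T_0$. Take the ball of radius $2C(R_0)$. For two of its elements, the first components of their images differ by
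\[
-L^{-1}\Psi'(\wt B-B)+O(\vartheta\|\wt F-F\|_\XX),
\]
and the second components differ by $O(\vartheta\|\wt F-F\|_\XX)$. So $\Phi$ has Lipschitz constant at most $\frac14+C\vartheta$. This is at most $\frac12$ when $\delta_0$ and $T_0$ are small. Hence $\Phi$ maps the ball into itself, and its fixed point is the required extension.
\end{proof}

With $t_1=0$ we obtain a solution pair on $(0,T_0)$.

\subsection{Uniqueness and end of the proof of Theorem \ref{thm:main}}\label{sec:unique}

Let $(q,B)$ be given by Lemma \ref{lem:step}. Let $(\wt q,\wt B)$ be any other solution pair, with no restriction on its norm. Suppose that they agree up to a time $t_2\ge0$. On $(t_2,t_2+T')$ both are fixed points of the corresponding map $\Phi$, and the Lipschitz estimate above applies to them.

In \eqref{eq:theta}, the term $C_R\delta_F^c$ involves only the pair that we constructed, and is already small. The term $C_{\wt R}T'^c$ is small for a choice of $T'$ that does not depend on $t_2$. So the pairs agree up to $t_2+T'$. By iteration, they agree on their common interval of definition.

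The conditions $\mu_0=1$ and $B=\Bb(F)$ are invariant under the exchange of the two copies of $\overline\Dd$. By uniqueness, $P$ and $B$ are therefore lifts. Proposition \ref{prop:linear}(iii) provides a confined process $(X,U)$ with force $F$, and the lift of its density $\rho$ is $f[F]$. Since $\mu_0=1$, the position $X_t$ is uniform and $B(t,x)=\EE[b(U_t)|X_t=x]$. This is a solution of \eqref{eq:model}.

The density is H\"older continuous by \eqref{eq:holder}. Continuity of $f[F]$ across the seam is \eqref{eq:specular}. Together with \eqref{eq:balance}, it implies \eqref{eq:mean}.

Conversely, take any solution in the sense of Definition \ref{def:solution}, and set $B(t,x)=\EE[b(U_t)|X_t=x]$. Then $F=-\nabla P+B$ is bounded in $L^p$. Since $X_t$ is uniform, $\int_0^T|F(t,X_t)|^2dt<\infty$ a.s. By Proposition \ref{prop:linear}(iii), $F$ determines the law of the process, and the lift of its density is $f[F]$. Hence $B=\Bb(F)\in L^\infty_t\XX$ and $\mu_0=1$. Also $AP=-A^{-1}\dv_0\nabla_0P\in L^\infty_t\XX$. So $(AP,B)$ is a solution pair, and it is the one that we constructed. \qed

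\subsection{Global solutions: proof of Theorem \ref{thm:global}}

By Proposition \ref{prop:logconcave}, $(H)$ holds near $\Mm$, with uniform constants. We claim the following. \emph{Given $R$, every solution pair with $\|q\|_\XX+\|B\|_\XX\le R$, on a time interval of any length, satisfies}
\begin{equation}\label{eq:claim}
\|f-f_0\|_{1,m_3^*}\le C_R,\qquad\delta_F+\|q\|_\XX+\|B\|_\XX=o(1).
\end{equation}
Here $f=f[F]$, and $o(1)$ tends to $0$ as $\rho_0\to\Mm$, uniformly over such pairs.

\textbf{Step 1. Moments and entropy.} Let $h=f-f_0$. Since $\mu_0=1$, we have $\int|h|\,dv\le2$ at every point. By Young's inequality, the first inequality of \eqref{eq:moment}, with $m=m_3^*$, becomes $y'\le-\beta y+C_R$. This proves the first bound in \eqref{eq:claim}. Then $\|f\|_{\infty,m_3}\le C_R$ by \eqref{eq:L1Linfty}.

Set $\theta=\sigma^2/2\beta$ and $\mathcal J=\int|\nabla_vf+vf/\theta|^2/f$. We compute the entropy on $TN$, which only multiplies it by $2$ for a lift. The chain rule of Lemma \ref{lem:holder}, applied to $f\log(f+\delta)$ with $\delta\downarrow0$, gives
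\[
\Ent'=-\beta\theta\mathcal J+\theta^{-1}\int F\cdot\mu_1.
\]
The pressure does not contribute, because $\dv\mu_1=0$. Next, $B=\kappa\beta\mu_1$, and $\int|\mu_1|^2\le\theta^2\mathcal J$ by the Cauchy--Schwarz inequality. The Gaussian logarithmic Sobolev inequality, applied at each $x$, gives $\Ent\le\theta\mathcal J/2$. Hence
\[
\Ent'\le-2\beta(1-\kappa)\Ent.
\]
By Pinsker's inequality, $\|h\|_{1,0}=o(1)$. Interpolation with the moment bound and \eqref{eq:L1Linfty} yield $\delta_F=o(1)$. It follows that $B$ is $o(1)$ in $\Cc^{1/4}$, and so in $\XX$.

\textbf{Step 2. Low frequencies of the pressure.} The tensor $\mu_2-\theta\met^{-1}$ is $o(1)$ uniformly. By Proposition \ref{prop:response}(i), its first derivatives are bounded in $\XX$. By compactness they are $o(1)$ in $L^2$, and so is $\dv\mu_2$. Now \eqref{eq:balance} gives $\dv\nabla P=\dv(B-\dv\mu_2)$. Therefore $\|q\|_{L^2}=o(1)$.

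\textbf{Step 3. High frequencies of the pressure.} Since $\Ll_0\Mm=0$, we have $e_0=o(1)$. The part of $Z(F)$ that depends only on $f_0$ vanishes for $\Mm$, so it is $o(1)$ in $\XX$ as well. Proposition \ref{prop:response}(i) and (S2) thus give
\[
0=\chi\Psi(F)\approx\sy\cdot\chi q\qquad\mbox{with error }o(1),
\]
where $\sy$ is the symbol of $L$. Inverting $\sy$ by (S2), we get $\|\Delta_k(\chi q)\|_{(k)}\le C_Rk^{-c}+o(1)$. With Step 2, this proves \eqref{eq:claim}.

\textbf{Step 4. Continuation.} Let $R_0$ be $1$ plus the constant of \eqref{eq:claim} for $R=1$, and take $R_1,\delta_0,T_0$ from Lemma \ref{lem:step}. Choose $\rho_0$ so close to $\Mm$ that the $o(1)$ of \eqref{eq:claim}, for $R=R_1$, is below $\min(1,\delta_0)$. A solution pair with norm at most $1$ and $\delta_F\le\delta_0$ then extends by a time $T_0$, and the extension satisfies the same two bounds. By induction the pair is global, and Subsection \ref{sec:unique} applies to it. \qed

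\subsection{Unstable data: proof of Theorem \ref{thm:unstable}}

By Hurwitz's theorem, a zero of $\Pp$ with $\re\zeta>0$ persists under small changes of $\rho_0$ and $x$. So the unstable data form an open set, and the zero may be taken at an interior point.

For the velocity law $\frac12(\delta_{\omega}+\delta_{-\omega})$, the function \eqref{eq:penrose} is $(\zeta^2-1)/(\zeta^2+1)^2$. Its zero $\zeta=1$ persists after convolution with a narrow Gaussian. Interpolate, by a cut-off in $x$, between the resulting density and a standard Gaussian near the wall. This gives an unstable element of $\Ii$.

The rest of the proof uses wave packets, in the spirit of the Lax--Mizohata theorem.

\textbf{Step 1. A necessary condition for existence.} Fix $x_0\in\Dd$, $\re\zeta>0$, $\omega\in\mathbb S^{d-1}$ and a real nonzero function $\phi\in\Cc_c^\infty(\er^d)$. Set $\phi_k(x)=\phi(k^{9/10}(x-x_0))$ and
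\[
\Theta_k(x,u)=k^{9d/10}e^{-ik\omega\cdot x}\sum_{j=0}^{11}\frac{(k^{-1}u\cdot\nabla_x)^j\phi_k}{(\zeta+i\omega\cdot u)^{j+1}}.
\]
The sum telescopes:
\begin{equation}\label{eq:telescope}
(u\cdot\nabla_x-\zeta k)\Theta_k=-k^{1+9d/10}e^{-ik\omega\cdot x}\Big(\phi_k-\frac{(k^{-1}u\cdot\nabla_x)^{12}\phi_k}{(\zeta+i\omega\cdot u)^{12}}\Big).
\end{equation}
Let $\mathcal E_n$ be the set of data that have a solution on $[0,1/n]$ with $\|\nabla P\|_\XX+\|B\|_\infty\le n$, and for which the finitely many seminorms used in Section \ref{sec:linear} are at most $n$. We claim that for $\rho_0\in\mathcal E_n$ and large $k$,
\begin{equation}\label{eq:necessary}
\Big|\int\rho_0\Theta_k\,dx\,du\Big|\le C_nk^{-1-\alpha}\big(|\Pp(x_0,\zeta,\omega)|+k^{-1/10}\big).
\end{equation}

Call \emph{packet} a function $k^{9d/10}e^{-ik\omega\cdot x}(\partial^\gamma\phi)(k^{9/10}(x-x_0))$. Its integral is $O(k^{-\infty})$, so its pairing with a $\Cc^{1/3}$ function is $O(k^{-3/10})$. Up to negligible terms it has frequency of order $k$, so its pairing with an element of $\XX$ is $O(k^{-\alpha})$.

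By Proposition \ref{prop:linear} and \eqref{eq:holder}, $\|\rho\|_{\Cc,m_3-4}\le C_n$, and $B$ is bounded in $\Cc^{1/3}$ near $x_0$. Test the Fokker--Planck equation against $e^{-\zeta kt}\Theta_k$. The term at $t=1/n$ is exponentially small, and the time integration supplies a factor $1/k$ in the following terms.
\begin{itemize}
\item The first term of \eqref{eq:telescope} contributes $O(k^{-\infty})$, because $\int\rho\,du=1$. The second contributes $O(k^{-6/5})$.
\item The diffusion, the friction and $B$ contribute $O(k^{-13/10})$.
\item In the pressure term, replacing $\rho(t,x,u)$ by $\rho_0(x_0,u)$ costs $O(k^{-13/10+\eta})$. What remains is a sum of pairings of $\nabla P$ with packets. The coefficient for $j=0$ is
\[
\int\nabla_u\big[(\zeta+i\omega\cdot u)^{-1}\big]\rho_0(x_0,u)\,du=-i\omega\,\Pp(x_0,\zeta,\omega),
\]
and the other coefficients are $O(k^{-1/10})$.
\end{itemize}
This proves \eqref{eq:necessary}. Both sides are continuous in $\rho_0$, so the inequality holds on the closure of $\mathcal E_n$.

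\textbf{Step 2. The category argument.} Suppose that the closure of $\mathcal E_n$ contains a nonempty open set $\mathcal O\subset\Ii$ of unstable data. Taking a convex combination with a standard Gaussian, we find an everywhere positive $\rho_0\in\mathcal O$. Let $(x_0,\zeta,\omega)$ be a zero of its Penrose function with $x_0\in\Dd$ and $\re\zeta>0$. Choose a real $\psi\in\Cc_c^\infty(\er^d)$ such that
\[
\int\psi\,du=0,\qquad\int u\psi\,du=0,\qquad c_\psi:=\int\frac{\psi\,du}{\zeta+i\omega\cdot u}\ne0.
\]
The functions $g_k=k^{-1-\alpha}\phi_k(x)\cos(k\omega\cdot x)\psi(u)$ are bounded in $\Ss$. They tend to $0$ uniformly, and for large $k$ they are supported in a fixed compact subset of $\Dd\times\er^d$. Hence $\rho_0+\delta g_k\in\mathcal O$ for a fixed small $\delta>0$ and all large $k$.

Apply \eqref{eq:necessary} to $\rho_0$ and to $\rho_0+\delta g_k$, and subtract. We get $k^{1+\alpha}\int g_k\Theta_k\to0$. But a direct computation gives
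\[
k^{1+\alpha}\int g_k\Theta_k\,dx\,du\longrightarrow\frac{c_\psi}2\int\phi^2\ne0.
\]
So each $\mathcal E_n$ is nowhere dense in the set of unstable data. Every datum that has a solution belongs to some $\mathcal E_n$, and the theorem follows. \qed

\appendix
\section{Appendix}

\subsection{Some recalls}\label{sec:recalls}

By Seeley's theorem \cite{Seeley}, $A$ and $A^{-1}$ are classical pseudodifferential operators on $N$, with principal symbols $|\xi|_{\met_0}^{\pm1}$. If $\Tt$ is classical of order zero with principal symbol $\sy$, then in a chart, for $k\ge2$,
\[
\|\Delta_k(\chi\Tt H)-\sy(x,D)\Delta_k(\chi H)\|_\infty\lesssim k^{-1+d/p}\|H\|_{L^p}.
\]
This follows from the symbolic calculus and Bernstein's inequality, since the lower order part of $\Tt$ and its commutators with $\chi$ and $\Delta_k$ have order $-1$.

By Pr\'ekopa's theorem \cite{Prekopa}, the marginals of a log-concave density are log-concave.

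\subsection{Proof of Proposition \ref{prop:logconcave}}

Two integrations by parts in \eqref{eq:penrose} give
\[
(1+\zeta)^2\Pp(x,\zeta,\omega)=1+\int_0^\infty e^{-\zeta\tau}(1+\partial_\tau)^2\big[\tau\hat\rho_0(x,\tau\omega)\big]\,d\tau,
\]
where $\hat\rho_0$ is the Fourier transform in $u$. This function is continuous and tends uniformly to $1$ as $\zeta\to\infty$. It depends continuously on $\rho_0$ for the uniform norm. Hence $(H_{\rm Penrose})$ is equivalent to $\inf|(1+\zeta)^2\Pp|>0$, which is an open condition.

Now let $\rho_0(x,\cdot)$ be log-concave, and let $g$ be the density of $\omega\cdot u$ under it. Then $g$ is a log-concave Schwartz function. A translation of $g$ only shifts $\operatorname{Im}\zeta$, so we may assume that its maximum is at $0$. Thus $yg'(y)\le0$. For $\re\zeta>0$,
\[
\Pp=-i\int\frac{g'(y)}{\zeta+iy}\,dy,\qquad\re(\zeta\Pp)=-\int yg'(y)\,\re\frac1{\zeta+iy}\,dy>0.
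\]
For $\zeta=-iy_1$ with $y_1$ real, the Plemelj formula gives
\[
\Pp=-{\rm p.v.}\!\int\frac{g'(y)}{y-y_1}\,dy-i\pi g'(y_1).
\]
This is nonzero if $g'(y_1)\ne0$. If $g'(y_1)=0$, log-concavity implies that $y_1$ is either a global maximum or a zero of $g$. Then
\[
\Pp=\int\frac{g(y_1)-g(y)}{(y-y_1)^2}\,dy,
\]
and the integrand has a constant sign and does not vanish identically. \qed

\end{document}
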